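\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\lip}{\operatorname{Lip}}

\title[Lack of density of Lipschitz mappings]{Lipschitz Homotopy and the Lack of Density of Lipschitz Mappings: a Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haj\l{}asz and Schikorra found a topological $n$-sphere $Y\subset\R^{n+1}$, smooth away from one point, whose Lipschitz homotopy groups vanish although $\lip(\Sph^n,Y)$ is not dense in $W^{1,n}(\Sph^n,Y)$. We give a simpler proof of this theorem and of its rectifiably connected version. The sphere is built from rescaled copies of one bump, so the estimates reduce to $\sum j^{-1}=\infty$ and $\sum j^{-n}<\infty$. The obstruction to density is the enclosed volume, and no degree theory is needed.
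\end{abstract}

\maketitle

\section{Introduction}

Consider compact Riemannian manifolds $\M$ and $\N\subset\R^\nu$, where $\N$ has no boundary. The problem of approximating mappings in $W^{1,r}(\M,\N)$ by smooth, or equivalently Lipschitz, mappings into $\N$ goes back to Eells and Lemaire \cite{EL}. Approximation is always possible when $r\geq\dim\M$, as Schoen and Uhlenbeck \cite{SU} showed. For smaller $r$ there are topological obstructions, which were determined by Bethuel \cite{Be} and by Hang and Lin \cite{HL}. We recall a sufficient condition of Haj\l{}asz \cite{H94}.

\begin{proposition}
\label{manifolds}
Smooth mappings are dense in $W^{1,r}(\M,\N)$ provided that $\pi_k(\N)=0$ for all integers $1\leq k\leq r$.
\end{proposition}

Heinonen, Koskela, Shanmugalingam and Tyson \cite{HKST} raised the density problem for metric targets. Our targets will be compact sets $K\subset\R^{n+1}$ with the Euclidean distance. The space
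$$
W^{1,n}(\Sph^n,K)=\{u\in W^{1,n}(\Sph^n,\R^{n+1}):\ u(x)\in K\ \text{a.e.}\}
$$
takes its metric from the norm given by $\Vert u\Vert_{1,n}^n=\int_{\Sph^n}(|u|^n+|Du|^n)$. For singular targets, DeJarnette, Haj\l{}asz, Lukyanenko and Tyson \cite{DHLT} proposed the following substitute for the homotopy groups.

\begin{definition}
Let $k\geq 1$, $Q^k=[0,1]^k$ and $y_0\in K$. The \emph{Lipschitz homotopy group} $\pi_k^{\lip}(K,y_0)$ consists of the Lipschitz mappings $(Q^k,\partial Q^k)\to(K,y_0)$, taken up to Lipschitz homotopy relative to $\partial Q^k$. We write $\pi_0^{\lip}(K)=0$ if any two points of $K$ are joined by a rectifiable curve in $K$.
\end{definition}

Haj\l{}asz and Schikorra \cite[Theorems~1.11 and~1.12]{HS} proved that Proposition~\ref{manifolds} fails in this setting.

\begin{theorem}
\label{main}
Let $n\geq 2$. One can find a compact set $Y\subset\R^{n+1}$ and a point $p\in Y\cap\Sph^n$ with the following properties.
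\begin{itemize}
\item[(a)] There is a Lipschitz homeomorphism $\Phi:Y\to\Sph^n$.
\item[(b)] $Y\setminus\{p\}$ is a smooth submanifold of $\R^{n+1}$, and $\Phi$ maps it diffeomorphically onto $\Sph^n\setminus\{p\}$.
\item[(c)] $\pi_k^{\lip}(Y,y_0)=0$ for every $k\geq 1$ and every $y_0\in Y$.
\item[(d)] $\lip(\Sph^n,Y)$ is not a dense subset of $W^{1,n}(\Sph^n,Y)$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{connected}
Let $n\geq 2$. Some compact set $Z\subset\R^{n+1}$ satisfies $\pi_k^{\lip}(Z)=0$ for every $k\geq 0$, while $\lip(\Sph^n,Z)$ is not a dense subset of $W^{1,n}(\Sph^n,Z)$.
\end{theorem}

The purpose of this note is to prove these two theorems more simply. The positive result of \cite{HS} on Lipschitz $(n-1)$-connected targets is independent of them and is not treated here.

The geometric plan is that of \cite{HS}: $Y$ is a radial graph with a point that no rectifiable curve can reach, and $Z$ is $Y$ with a diameter attached, which is later collapsed to a point. We change the two main steps.

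The first is the construction. In \cite{HS} the graph has the profile
$$
\frac{\sin\log\log(e/t)}{1+\log\log(e/t)}.
$$
One differentiates it, estimates two singular integrals, flattens the sphere near $p$, and compares arbitrary curves with meridians. Instead, we surround $p$ by circular walls, the $j$th of height $1/j$ and of radius about $2^{-j}$. Climbing that wall takes length at least $1/j$, while its $n$-energy is at most $Cj^{-n}$ by scaling. Nothing else has to be estimated.

The second is the obstruction. In \cite{HS} an approximating sequence is projected onto $\Sph^n$. The argument then uses the continuity of this composition in $W^{1,n}$, the integral formula for the degree of a Lipschitz mapping, and the vanishing of the degree of a non-surjective mapping. For $Z$ the sequence must also be modified and shown to converge again. We use the volume enclosed by the mapping itself. It is continuous, it is positive for the parametrization of $Y$, and Stokes' theorem makes it zero for all Lipschitz mappings into either target.

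\begin{remark}
A sphere with properties (a), (b) and (d) was constructed earlier by Haj\l{}asz \cite[Theorems~1.6 and~1.8]{H07}. It too comes from a series of bumps, arranged so that no Lipschitz mapping of $\Sph^n$ is onto. Bousquet, Ponce and Van Schaftingen \cite{BPV} gave a related example in which the target is a complete manifold diffeomorphic to $\R^n$. The volume functional is classical in the study of surfaces of constant mean curvature, see \cite{W}, and our use of Stokes' theorem is modelled on the familiar analytic proof that a ball does not retract onto its boundary.
\end{remark}

Throughout, $X$ denotes a cube $Q^k$ or a unit sphere $\Sph^k$, $k\geq 1$, with its geodesic distance $d$, and constants $C$ do not depend on $j$. The proofs occupy Section~\ref{example} and use none of the results quoted above.

\section{Example}
\label{example}

We first construct $Y$ and verify (a)--(c), then construct $Z$, and finally disprove density for both sets. The second subsection is not needed for Theorem~\ref{main}.

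\subsection{Construction of $Y$}
Choose $p\in\Sph^n$ and let $q=-p$. Choose also a smooth function $b:\R\to[0,1]$ with support in $(1,2)$ and with $b(3/2)=1$. For $x\in\Sph^n$ put
$$
\rho(x)=1+\sum_{j=1}^\infty\frac{b(2^j|x-p|)}{j},
\qquad
\phi(x)=\rho(x)x,
$$
and let $Y=\phi(\Sph^n)$. The $j$th term of the series is supported in the annulus
$$
A_j=\{x\in\Sph^n:\ 2^{-j}<|x-p|<2^{1-j}\}.
$$
These annuli are disjoint and accumulate only at $p$. Hence the series converges uniformly, $\rho:\Sph^n\to[1,2]$ is continuous, $\rho$ is smooth away from $p$, and $\rho(p)=\rho(q)=1$. In polar coordinates $Y$ is the graph of $\rho$. The inverse of $\phi$ is $\Phi(y)=y/|y|$, which is smooth and Lipschitz on $\{|y|\geq 1\}$. This proves (a) and (b).

\begin{lemma}
\label{sobolev}
The mapping $\phi$ belongs to $W^{1,n}(\Sph^n,Y)$.
\end{lemma}

\begin{proof}
We have $\phi=\mathrm{id}+\sum_j u_j/j$, where the mappings $u_j(x)=b(2^j|x-p|)x$ are smooth. Since $|u_j|+|Du_j|\leq C2^j$ and $A_j$ has measure at most $C2^{-jn}$, we get $\Vert u_j\Vert_{1,n}\leq C$. The supports are disjoint, so
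$$
\Big\Vert\sum_{j=l}^m\frac{u_j}{j}\Big\Vert_{1,n}^n\leq C\sum_{j=l}^m\frac{1}{j^n}.
$$
As $n\geq 2$, the series converges in $W^{1,n}$.
\end{proof}

Let $\sigma:\Sph^n\setminus\{p\}\to\R^n$ be the stereographic projection. Then
$$
\psi=\phi\circ\sigma^{-1}:\R^n\to Y\setminus\{p\}
$$
is a diffeomorphism. Both (c) and (d) will come from the following factorization.

\begin{lemma}
\label{factor}
Every nonconstant Lipschitz mapping $f:X\to Y$ omits $p$ and has the form $f=\psi\circ h$, where $h:X\to\R^n$ is Lipschitz.
\end{lemma}

\begin{proof}
Suppose that $p\in f(X)$. Restricting $f$ to a geodesic, we obtain a Lipschitz curve $\gamma:[0,1]\to Y$ with $\gamma(0)=p\neq\gamma(1)$. For large $j$, let $s_j$ and $t_j$ be the first times at which $|\Phi(\gamma(t))-p|$ equals $2^{-j}$ and $\frac32\cdot 2^{-j}$, respectively. By the intermediate value theorem $t_{j+1}<s_j<t_j$, so the intervals $[s_j,t_j]$ are disjoint. But
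$$
|\gamma(t_j)-\gamma(s_j)|\geq|\gamma(t_j)|-|\gamma(s_j)|=\Big(1+\frac1j\Big)-1=\frac1j,
$$
and so $\gamma$ has infinite length, a contradiction.

Thus $\Phi(f(X))$ is a compact subset of $\Sph^n\setminus\{p\}$. The projection $\sigma$ is Lipschitz on it, and we take $h=\sigma\circ\Phi\circ f$.
\end{proof}

To prove (c), let $f:(Q^k,\partial Q^k)\to(Y,y_0)$ be Lipschitz and nonconstant. Then $y_0\neq p$ and $f=\psi\circ h$. Since $\psi$ is Lipschitz on bounded sets,
$$
H(x,t)=\psi\big((1-t)h(x)+t\psi^{-1}(y_0)\big),\qquad 0\leq t\leq 1,
$$
is a Lipschitz homotopy from $f$ to the constant $y_0$, relative to $\partial Q^k$.

\subsection{Construction of $Z$}
Let $I$ be the segment from $p$ to $q$ and let $Z=Y\cup I$. Since $\rho\geq 1$, we have $Y\cap I=\{p,q\}$. Every point of $Z$ is joined to $q$ by a smooth curve in $I$ or in $\psi(\R^n)$, so $\pi_0^{\lip}(Z)=0$. For $f:X\to Z$, define $\tilde f:X\to Y$ by
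$$
\tilde f=q\quad\text{on } f^{-1}(I),
\qquad
\tilde f=f\quad\text{elsewhere}.
$$

\begin{lemma}
\label{collapse}
If $f$ is $L$-Lipschitz, then so is $\tilde f$.
\end{lemma}

\begin{proof}
Only pairs $x,y$ with $f(x)\notin I$ and $f(y)\in I$ need checking. Follow a shortest geodesic from $x$ to $y$ up to its first point $z$ in $f^{-1}(I)$. On this arc $f$ is nonconstant and takes values in the closed set $Y$. By Lemma~\ref{factor}, $f(z)\neq p$, so $f(z)=q$. Hence
\[
|\tilde f(x)-\tilde f(y)|=|f(x)-f(z)|\leq L\,d(x,z)\leq L\,d(x,y).\qedhere
\]
\end{proof}

If $k\geq 1$ and $f:(Q^k,\partial Q^k)\to(Z,q)$ is Lipschitz, then $(1-t)f+t\tilde f$ is a Lipschitz homotopy from $f$ to $\tilde f$ relative to $\partial Q^k$. It stays in $Z$, because it moves points only along $I$. Applying (c) to $\tilde f$ gives $\pi_k^{\lip}(Z,q)=0$. The usual change of base point along a Lipschitz curve gives the same conclusion at every point of $Z$.

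\subsection{Proof of the lack of density}
Let $\omega$ be the $n$-form on $\R^{n+1}$ given by $\omega_y(v_1,\dots,v_n)=\det(y,v_1,\dots,v_n)$. For bounded $u\in W^{1,n}(\Sph^n,\R^{n+1})$ put
$$
V(u)=\int_{\Sph^n}u^*\omega=\int_{\Sph^n}\det(u,\partial_1u,\dots,\partial_nu).
$$
Here $\partial_i u(x)=Du(x)e_i$, where $e_1,\dots,e_n$ is an orthonormal basis of $T_x\Sph^n$ with $\det(x,e_1,\dots,e_n)=1$. Geometrically, $V(u)/(n+1)$ is the oriented volume enclosed by $u$.

\begin{lemma}
\label{volume}
The mapping $\phi$ is not a limit in $W^{1,n}$ of mappings $g_m$ with $|g_m|\leq 2$ and $V(g_m)=0$.
\end{lemma}

\begin{proof}
Suppose it is. A sequence that converges in $L^n$ has a subsequence that converges a.e.\ and has a majorant in $L^n$ \cite[Theorem~4.9]{Br}. So we may assume that $g_m\to\phi$ and $Dg_m\to D\phi$ a.e., with $|Dg_m|\leq G\in L^n$. The integrand of $V(g_m)$ is bounded in absolute value by $2G^n$, and dominated convergence gives $V(\phi)=0$. However, $\partial_i\phi=\rho e_i+(\partial_i\rho)x$ away from $p$, so
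\[
V(\phi)=\int_{\Sph^n}\det(\rho x,\rho e_1,\dots,\rho e_n)=\int_{\Sph^n}\rho^{n+1}>0.\qedhere
\]
\end{proof}

Both $Y$ and $Z$ lie in the closed ball of radius $2$. By Lemmas~\ref{sobolev} and~\ref{volume}, it remains to show that $V$ vanishes on Lipschitz mappings into these sets.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g\in\lip(\Sph^n,Y)$. If $g$ is constant, then $V(g)=0$. Otherwise $g=\psi\circ h$ as in Lemma~\ref{factor}. Every smooth $n$-form on $\R^n$ is exact (integrate its coefficient in the first variable), so $\psi^*\omega=d\eta$ for a smooth form $\eta$. Therefore
$$
V(g)=\int_{\Sph^n}h^*(d\eta)=0.
$$
For smooth $h$ the last equality is Stokes' theorem. It passes to Lipschitz $h$ by dominated convergence, since $h$ is a uniform limit of smooth mappings $\Sph^n\to\R^n$ whose derivatives are uniformly bounded and converge to $Dh$ a.e. This proves (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
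Let $g\in\lip(\Sph^n,Z)$. By Lemma~\ref{collapse}, $\tilde g\in\lip(\Sph^n,Y)$, and $g=\tilde g$ outside the closed set $E=g^{-1}(I)$. The components of $g$ and $\tilde g$ orthogonal to $p$ vanish on $E$, so their derivatives vanish a.e.\ on $E$. At such points all columns of the determinants defining $V(g)$ and $V(\tilde g)$ are multiples of $p$, and both determinants are zero. Hence $V(g)=V(\tilde g)=0$.
\end{proof}

\end{document}
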